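\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short construction of GMC in the Wiener space]
{Gaussian multiplicative chaos in the Wiener space:\\ a short construction and the exact volume decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian multiplicative chaos, directed polymer, weak disorder, rooted measure, thick paths, small ball probability}
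\subjclass[2020]{60G57, 60G15, 60K37}

\begin{abstract}
Bazaes, Lammers and Mukherjee showed that, throughout weak disorder, the Brownian directed polymer in a mollified white noise converges almost surely to a measure $\mu_\gamma$ on infinite paths, that $\mu_\gamma$ lives on $\gamma$-thick paths, and that it is characterized by a shift of the noise. We give a short proof of this theorem that runs in the opposite direction. Following Shamov, we shift the noise first and define $\mu_\gamma$ by conditioning. The finite-volume measures are then its conditional expectations, so no tightness argument is needed.

We also simplify and sharpen their two other main theorems. For every subcritical $\gamma$, the uniform and the pointwise H\"older exponent of $\mu_\gamma$ both equal the small ball exponent of the Wiener measure. The total mass has a moment of some order $p>1$ and negative moments of every order.
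\end{abstract}

\maketitle

\section{Introduction}

This article concerns Gaussian multiplicative chaos (GMC) on path space, that is, the limit
\begin{equation}\label{eq-intro}
\mu_\gamma=\lim_{T\to\infty}\mu_{\gamma,T},\qquad
\mu_{\gamma,T}(\dd\omega)=\exp\Big(\gamma H_T(\omega)-\frac{\gamma^2}{2}\bE[H_T(\omega)^2]\Big)\,\P_0(\dd\omega).
\end{equation}
The reference measure $\P_0$ is the law of Brownian motion in $\R^d$, $d\ge3$. The energy $H_T(\omega)$ is the integral of a spatially mollified white noise along the path $\omega$ up to time $T$. Thus $\mu_{\gamma,T}$ is a continuous directed polymer. Its total mass is a martingale, which is uniformly integrable for $\gamma$ below a threshold $\gamma_c\in(0,\infty)$ \cite{MSZ}. For this \emph{weak disorder} regime, Bazaes, Lammers and Mukherjee \cite{BLM} took up four questions.
\begin{itemize}
\item Is \eqref{eq-intro} an almost sure limit of measures for every $\gamma<\gamma_c$?
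\item Which paths carry the limit?
\item Which property singles it out among all random measures?
\item How much mass does it give to a small ball?
\end{itemize}

Their main theorem, Theorem \ref{thm-main} below, settles the first three. Their proof builds $\mu_\gamma$ by a compactness argument. A second compactness argument then shows that sampling a path from $\mu_\gamma$ amounts to shifting the noise along that path. Our purpose is to give a simpler proof. The joint law of a Brownian path and of the noise shifted along it can be written down directly on the infinite time horizon. Conditioning this law on the noise defines a random measure $\mu_\gamma$, and
\begin{equation}\label{eq-idea}
\mu_{\gamma,T}=\bE\big[\mu_\gamma\,\big|\,\text{the noise up to time }T\big].
\end{equation}
Convergence is then L\'evy's martingale theorem, thickness is the law of large numbers for Brownian motion, and the characterization holds by construction.

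For the fourth question, \cite{BLM} bounds the mass of a ball of radius $\eps$ between $\e^{-C_2/\eps^2}$ and $\e^{-C_1/\eps^2}$ to leading exponential order. The two constants merge only as $\gamma\to0$. Theorem \ref{thm-decay} shows, by a shorter argument, that both can be replaced by the constant of the Wiener measure for every $\gamma<\gamma_c$. Theorem \ref{thm-moments} supplies the moment bounds that this requires. They include negative moments of all orders in the whole weak disorder regime, which were left open in \cite[Remark 4]{BLM}.

It is useful to compare with log-correlated fields in finite dimensions. There the chaos was constructed by Kahane \cite{K85} as the limit of a measure-valued martingale. Berestycki \cite{B17} gave an elementary construction based on thick points, and Shamov \cite{S16} identified subcritical chaos, for arbitrary Gaussian fields, with randomized shifts. Log-correlated chaos is multifractal, and by analogy the two H\"older exponents of $\mu_\gamma$ were expected in \cite{BLM} to differ. By Theorem \ref{thm-decay}, this part of the analogy fails at the scale $\eps^{-2}$.

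\subsection{Model and notation}\label{sec-model}

Fix $d\ge3$. Let $\Omega=C([0,\infty);\R^d)$ with the Polish topology of locally uniform convergence, Borel $\sigma$-algebra $\B$ and Wiener measure $\P_0$. Put $\B_T=\sigma(\omega_t:t\le T)$. All objects below are functions of the path and of a space-time white noise $\dot B$, so we realize $\dot B$ on its canonical space $(\mathcal S'(\R_+\times\R^d),\F,\bP)$. Let $\F_T$ be generated by the variables $\dot B(f)$ with $f$ supported in $[0,T]\times\R^d$. We do not complete these $\sigma$-algebras; their union generates $\F$. Expectations under $\P_0$ and $\bP$ are written $\E_0$ and $\bE$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. A \emph{random measure} is a kernel $\nu(\dot B,\dd\omega)$.

For $\psi\in L^2(\R^d)$ put
\[
\psi_\omega(s,y)=\psi(\omega_s-y),\qquad H^\psi_T(\omega)=\dot B\big(\one_{[0,T]}\psi_\omega\big).
\]
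For fixed $\omega$ this is a Brownian motion in $T$ with variance parameter $\|\psi\|_2^2$. We use a version that is $\F_T\otimes\B$-measurable for each $T$ and almost surely continuous in $T$ for each $\omega$.\footnote{For rational $t$, expand $\one_{[0,t]}\psi_\omega$ in a fixed orthonormal basis of $L^2((0,t)\times\R^d)$ made of test functions, and take the upper limit of the partial sums of the resulting Gaussian series. Then define $H_T^\psi$ as the upper limit along rational $t\uparrow T$, replacing infinite values by $0$.}

A \emph{mollifier} $\phi$ is a smooth, radial, compactly supported probability density on $\R^d$. Note that $(\phi\star\phi)(0)=\|\phi\|_2^2$. Given $\phi$ and $\gamma>0$, set $H_T=H_T^\phi$, $\sigma^2=\gamma^2\|\phi\|_2^2$ and
\[
W_T=\e^{\gamma H_T-\sigma^2T/2},\qquad \mu_{\gamma,T}=W_T\,\P_0,\qquad Z_T=\E_0[W_T],\qquad \widehat\mu_{\gamma,T}=\mu_{\gamma,T}/Z_T .
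\]
The threshold $\gamma_c=\gamma_c(\phi)$ is the supremum of those $\gamma$ for which $(Z_T)$ is uniformly integrable.

The existence statement of \cite{BLM} also covers non-Gaussian environments with finite exponential moments. We formalize these as follows. A \emph{general environment} is a sequence $(\xi_n)_{n\ge1}$ of independent random elements on their product space, where $\xi_n$ describes the time slab $(n-1,n]$. It comes with a filtration $(\F_T)$ such that $\F_n=\sigma(\xi_1,\dots,\xi_n)$, and with $\F_T\otimes\B$-measurable weights $W_T>0$ such that
\begin{itemize}
\item for each $\omega$, $(W_T(\omega))_T$ is a right-continuous martingale with $W_0=1$, and $\bE\E_0[W_T^2]<\infty$ for all $T$;
\item $W_n/W_{n-1}$ is a function of $(\xi_n,\omega)$.
\end{itemize}
These properties hold for $W_T=\e^{\gamma H_T}/\bE[\e^{\gamma H_T}]$ when $\dot B$ is replaced by a homogeneous noise that is independent in time and has finite exponential moments, for instance a Poisson noise. Weak disorder for such an environment means, as in \cite{BLM}, that $(Z_T)$ is uniformly integrable.

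\section{Main results}

\subsection{Existence, thick paths and characterization}

The first result is \cite[Theorem 2.1]{BLM}, with a stronger statement on mutual singularity.

\begin{theorem}\label{thm-main}
Let $d\ge3$ and $\gamma\in(0,\gamma_c)$.
\begin{enumerate}
\item[(i)] \textup{(Existence)} There is a finite random measure $\mu_\gamma=\mu_{\gamma,\phi}$ such that $\bP$-a.s., as $T\to\infty$,
\[
\mu_{\gamma,T}\to\mu_\gamma\qquad\text{and}\qquad\widehat\mu_{\gamma,T}\to\widehat\mu_\gamma:=\mu_\gamma/\mu_\gamma(\Omega)\qquad\text{weakly}.
\]
If $A\in\B$ and $\P_0(A)>0$, then $\mu_\gamma(A)>0$ $\bP$-a.s. The same is true for every general environment in weak disorder.

\item[(ii)] \textup{(Thick paths and singularity)} $\bP$-a.s.,
\[
\lim_{T\to\infty}\frac{H_T(\omega)}{T(\phi\star\phi)(0)}=\gamma\qquad\text{for $\mu_\gamma$-almost every }\omega,
\]
and $\widehat\mu_\gamma$ is singular with respect to $\P_0$. If $\gamma'\in(0,\gamma_c(\phi'))$ and $(\gamma',\phi')\ne(\gamma,\phi)$, then $\mu_{\gamma,\phi}$ and $\mu_{\gamma',\phi'}$ are $\bP$-a.s.\ mutually singular.

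\item[(iii)] \textup{(Characterization)} Up to $\bP$-null sets, $\mu_\gamma$ is the only random measure such that
\begin{equation}\label{eq-char}
\bE\int_\Omega F(\dot B,\omega)\,\mu_\gamma(\dd\omega)=\bE\E_0\big[F(\dot B+\gamma\phi_\omega,\omega)\big]
\end{equation}
for all bounded measurable $F$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BLM}, mutual singularity is stated for $\gamma'=\gamma$ and $(\phi\star\phi)(0)\ne(\phi'\star\phi')(0)$. In (iii) it is essential that $F$ may depend on $\omega$, since functions of the noise alone determine only the total mass.
\end{remark}

\subsection{Volume decay and the H\"older exponents}

Let $w:(0,\infty)\to(0,\infty]$ satisfy $w(t)\ge c\max(1,t)$ for some $c>0$. Set
\[
\|\omega\|_w=\sup_{t>0}\frac{|\omega_t|}{w(t)},\qquad b(\eps)=\P_0(\|\omega\|_w<\eps),
\]
and let $\kappa_1\le\kappa_2$ be the lower and upper limits of $-\eps^2\log b(\eps)$ as $\eps\downarrow0$. The small ball theorem for the Wiener measure \cite[Theorem 1.4]{Li} reads
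\begin{equation}\label{eq-Li}
\kappa_1=\kappa_2=\kappa:=\frac12\,j^2_{(d-2)/2}\int_0^\infty w(t)^{-2}\,\dd t,
\end{equation}
where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.\footnote{This is how the result is quoted in \cite{BLM}. Some regularity of $w$ is implicit, since lowering $w$ on the rationals changes the norm but not the integral. The inequalities \eqref{eq-decay} hold for every $w$ as above, and their proof does not use \eqref{eq-Li}.}

\begin{theorem}\label{thm-decay}
Let $d\ge3$ and $\gamma\in(0,\gamma_c)$. Then $\bP$-a.s., for all $r>0$,
\begin{equation}\label{eq-decay}
\begin{aligned}
-\frac{\kappa_2}{r^2}&\le\liminf_{\eps\downarrow0}\eps^2\log\widehat\mu_\gamma(\|\omega\|_w<r\eps)\\
&\le\limsup_{\eps\downarrow0}\eps^2\sup_{\eta\in\Omega}\log\widehat\mu_\gamma(\|\omega-\eta\|_w<r\eps)\le-\frac{\kappa_1}{r^2}.
\end{aligned}
\end{equation}
In particular, under \eqref{eq-Li} both limits exist and equal $-\kappa/r^2$.
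\end{theorem}

This contains \cite[Theorem 2.2]{BLM}, whose constants satisfy $C_1\le\kappa/r^2\le C_2$. To our knowledge the equality of the exponents is new.

\subsection{Moments in weak disorder}

\begin{theorem}\label{thm-moments}
Let $d\ge3$ and $\gamma\in(0,\gamma_c)$.
\begin{enumerate}
\item[(i)] There is $p>1$ such that $\bE[\mu_\gamma(\Omega)^p]<\infty$.
\item[(ii)] For all $q>0$ and $a\in(0,1]$,
\[
\sup\big\{\bE[\mu_\gamma(A)^{-q}]:\ A\in\B,\ \P_0(A)\ge a\big\}<\infty .
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.3]{BLM}. There, (ii) is obtained for $A=\Omega$ and small $q$, and for all $q$ when $(Z_T)$ is bounded in $L^2$. Theorems \ref{thm-decay} and \ref{thm-moments} concern white noise, as do their counterparts in \cite{BLM}. We do not treat the non-Gaussian extensions of these two results that are mentioned there.

\subsection{Ideas of the proofs and relation to earlier work}\mbox{}

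\smallskip\noindent\emph{Step 1 (The rooted measure).} Rooted measures go back to Kahane and Peyri\`ere \cite{KP}. For polymers they give the spine description of the size-biased environment, see Birkner \cite{Bi}. The idea of recovering a chaos by disintegrating a randomized shift is due to Shamov \cite{S16}. Quastel, Ram\'irez and Vir\'ag \cite{QRV} developed a martingale version of it for continuum polymers on a finite time interval, with weak convergence in probability. These two works are the closest to Section \ref{sec-main}, although we invoke no result from them.

\smallskip\noindent\emph{Step 2 (Convergence, positivity and thickness).} All tools in Section \ref{sec-main} are classical. The point is that, for the time filtration, one conditional expectation formula gives both almost sure weak convergence and positivity on every set of positive Wiener measure. Since the limit is a measure from the start, four parts of the proof in \cite[Section 3]{BLM} are no longer needed: the continuity of the setwise limits, the Arzel\`a--Ascoli estimates, the identification of subsequential limits, and the weak convergence of the rooted measures. The infinite-volume polymer on the lattice is due to Comets and Yoshida \cite{CY}. Lacoin and Moreno \cite{LM} used size-biasing to prove a law of large numbers for the energy on hierarchical lattices.

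\smallskip\noindent\emph{Step 3 (Volume decay).} The proof in \cite{BLM} uses an ergodic theorem, Gaussian concentration, and a variational formula for the free energy \cite{BM} on the compactification of \cite{MV}. We use none of these. We cut the path at time $\delta\eps^{-2}$ with $\delta$ small, instead of at time $\eps^{-2}$. After that time, staying in the ball costs only a constant. Before it, the noise changes the logarithm of the mass by $O(\delta\eps^{-2})$. We also let the path run freely for one unit of time, which improves the exponent in H\"older's inequality from $1-1/p$ to $1/p$. Nothing is then lost as $p\downarrow1$.

\smallskip\noindent\emph{Step 4 (Moments).} Theorem \ref{thm-moments}(i) follows the renewal argument of Junk \cite{J}, adapted to this model in \cite{BLM}. Those proofs first show that $\sup_TZ_T$ is integrable; we replace that step by optional stopping. Part (ii) rests on Ehrhard's inequality. Its use for lower tails of convex functions is due to Paouris and Valettas \cite{PV}; see also Chen \cite{C}, and \cite[Section 2.3]{BNU} for a comparison of two quantiles like the one below. Liu and Xie \cite{LX} applied this convexity to negative moments of polymers and GMC, and (ii) could also be deduced from (i) and their moment comparison inequality.

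\smallskip\noindent\textbf{Organization.} Section \ref{sec-main} contains the whole proof of Theorem \ref{thm-main}. Section \ref{sec-decay} deduces Theorem \ref{thm-decay} from Theorem \ref{thm-moments}, which is proved in Section \ref{sec-moments}. From now on we write $\mu_T$ and $\mu$ for $\mu_{\gamma,T}$ and $\mu_\gamma$.

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

\subsection{The rooted measure}

We first recall the standard reason why $(Z_T)$ is uniformly integrable for every $\gamma<\gamma_c$ (cf.\ \cite[Lemma 3.3]{BLM}). Choose $\gamma'>\gamma$ whose partition functions $Z'_T$ are uniformly integrable. With $\alpha=\gamma/\gamma'$ and an independent copy $\dot B'$ of the noise,
\[
Z_T(\dot B)=\bE\big[Z'_T(\alpha\dot B+\sqrt{1-\alpha^2}\,\dot B')\,\big|\,\dot B\big],
\]
and conditioning preserves uniform integrability.

Now let $\Q$ be the law of $(\dot B+\gamma\phi_\omega,\omega)$ under $\bP\otimes\P_0$. For fixed $\omega$, the $\sigma$-algebra $\F_T$ sees only the shift by $\gamma\one_{[0,T]}\phi_\omega\in L^2$. The Cameron--Martin formula therefore gives
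\begin{equation}\label{eq-density}
\Q=W_T\cdot(\bP\otimes\P_0)\qquad\text{on }\F_T\otimes\B,\quad\text{for every }T.
\end{equation}
In a general environment, define $\Q$ by sampling $\omega$ from $\P_0$ and then the $\xi_n$ independently, with their laws tilted by $W_n/W_{n-1}$. Then \eqref{eq-density} holds for integer $T$, and hence for all $T$ by the martingale property. The next lemma and Section \ref{sec-conv} apply to both cases.

\begin{lemma}\label{lem-key}
There is a finite random measure $\mu$ such that
\begin{equation}\label{eq-disint}
\Q(\dd\dot B\,\dd\omega)=\mu(\dot B,\dd\omega)\,\bP(\dd\dot B).
\end{equation}
For every $\F_T\otimes\B$-measurable $G\ge0$ it satisfies
\begin{equation}\label{eq-key}
\bE\Big[\int_\Omega G\,\dd\mu\ \Big|\ \F_T\Big]=\E_0[G\,W_T].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-density}, the noise marginal of $\Q$ has density $Z_T$ on $\F_T$. So $(Z_T)$ is a martingale, and uniform integrability gives $Z_T=\bE[Z\mid\F_T]$ with $Z=\lim_nZ_n$. The marginal thus agrees with $Z\,\bP$ on every $\F_T$, and hence on $\F$. As $\Omega$ is Polish, the path has a regular conditional law $\widehat\mu(\dot B,\dd\omega)$ given the noise under $\Q$. Then $\mu=Z\widehat\mu$ satisfies \eqref{eq-disint}. For $C\in\F_T$, both sides of \eqref{eq-key} have integral $\int_{C\times\Omega}G\,\dd\Q$ over $C$, by \eqref{eq-disint} and \eqref{eq-density} respectively.
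\end{proof}

\subsection{Weak convergence and positivity}\label{sec-conv}

\begin{proof}[Proof of (i)]
Let $A\in\B$. With $G=\one_A$, formula \eqref{eq-key} says that $\mu_T(A)=\bE[\mu(A)\mid\F_T]$. This martingale is right-continuous by dominated convergence, because $\bE\E_0[\sup_{T\le n}W_T]<\infty$ by Doob's $L^2$ inequality. L\'evy's theorem gives $\mu_T(A)\to\mu(A)$ a.s.\ and in $L^1(\bP)$.

Almost surely, this convergence holds simultaneously for $\Omega$ and for all finite unions of sets from a countable base of the topology. Every open set $O$ is an increasing limit of such unions, so $\liminf_T\mu_T(O)\ge\mu(O)$. By the portmanteau theorem, $\mu_T\to\mu$ weakly.

Next let $\P_0(A)>0$ and fix $n\in\N$. With $G=\one_A/W_n$, formula \eqref{eq-key} and L\'evy's theorem give
\[
\int_A W_n^{-1}\,\dd\mu=\lim_{m\to\infty}\E_0\big[\one_A\,W_m/W_n\big]\qquad\text{a.s.}
\]
The right side depends only on the noise after time $n$. The left side is positive exactly when $\mu(A)$ is. So the event $\{\mu(A)>0\}$ is independent of every $\F_n$, and has probability $0$ or $1$. Since $\bE[\mu(A)]=\P_0(A)>0$, the probability is $1$. In particular $Z=\mu(\Omega)>0$ a.s., and the normalized measures converge as well.
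\end{proof}

\subsection{Thick paths, singularity and characterization}

\begin{proof}[Proof of (ii)]
Let $\psi\in L^2(\R^d)$. Under $\bP\otimes\P_0$ the process $H^\psi$ is a Brownian motion, so $H_T^\psi/T\to0$. By Parseval's identity, shifting the noise by $\gamma\phi_\omega$ adds $\gamma T\langle\phi,\psi\rangle$ to $H_T^\psi(\omega)$. By the definition of $\Q$ and \eqref{eq-disint}, it follows that $\bP$-a.s.
\begin{equation}\label{eq-lln}
\lim_{T\to\infty}H_T^\psi(\omega)/T=\langle\gamma\phi,\psi\rangle\qquad\text{for $\mu_{\gamma,\phi}$-almost every }\omega.
\end{equation}
The choice $\psi=\phi$ gives thickness. It also gives singularity with respect to $\P_0$, under which the limit is $0$. For a second pair $(\gamma',\phi')$, choose $\psi=\gamma\phi-\gamma'\phi'$, which is nonzero because both mollifiers have integral one. The limits \eqref{eq-lln} under $\mu_{\gamma,\phi}$ and $\mu_{\gamma',\phi'}$ differ by $\|\psi\|_2^2>0$, so the two measures are carried by disjoint sets.
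\end{proof}

\begin{proof}[Proof of (iii)]
Identity \eqref{eq-char} is \eqref{eq-disint}. If a random measure $\nu$ also satisfies it, then $\nu(A)$ and $\mu(A)$ are both densities of $\Q(\,\cdot\times A)$ with respect to $\bP$, so they agree a.s. Letting $A$ range over a countable algebra generating $\B$ gives $\nu=\mu$ a.s.
\end{proof}

\section{Volume decay: proof of Theorem \ref{thm-decay}}\label{sec-decay}

Write $\omega^T=\omega_{T+\cdot}-\omega_T$ and $\theta_{T,x}\dot B=\dot B(T+\cdot,x+\cdot)$. The latter is a white noise independent of $\F_T$. Since $W_{T+S}(\dot B,\omega)=W_T(\dot B,\omega)\,W_S(\theta_{T,\omega_T}\dot B,\omega^T)$ almost everywhere, the Markov property of $\P_0$ gives, for $D\in\B_T$ and $E\in\B$,
\begin{equation}\label{eq-markov-finite}
\mu_{T+S}\big(D\cap\{\omega^T\in E\}\big)=\E_0\big[\one_D\,W_T\;\mu_S(E)\circ\theta_{T,\omega_T}\big]\qquad\text{a.s.}
\end{equation}
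Both sides converge in $L^1(\bP)$ as $S\to\infty$, so
\begin{equation}\label{eq-markov}
\mu\big(D\cap\{\omega^T\in E\}\big)=\E_0\big[\one_D\,W_T\;\mu(E)\circ\theta_{T,\omega_T}\big]\qquad\text{a.s.}
\end{equation}
Both sides are finite measures in $D$, and $\B_T$ is countably generated. Hence the null set in \eqref{eq-markov} can be chosen independently of $D$.

We also need Anderson's inequality \cite[Theorem 2.8.10]{Bo}: if $\nu$ is a centered Gaussian measure on a separable Banach space, $K$ is a symmetric convex Borel set and $x$ is any vector, then $s\mapsto\nu(K+sx)$ is non-increasing on $[0,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm-decay}]
By rescaling $\eps$ we may take $r=1$. Since $0<Z<\infty$, we may replace $\widehat\mu$ by $\mu$. Since the mass of a ball increases with its radius, it suffices to consider $\eps=n^{-1/2}$ with $n\in\N$. Fix $\delta>0$ and put
\[
T=\delta n,\qquad\|\omega\|_{w,T}=\sup_{0<t\le T}|\omega_t|/w(t).
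\]

\smallskip\noindent\textbf{Step 1: Cutting the ball at time $T$.} Define
\[
D=\big\{\|\omega\|_{w,T}<\eps,\ |\omega_T|\le c\eps T/4\big\},\qquad
E=\big\{|\omega_s|\le c\eps(T+s)/4\ \text{ for all }s\ge0\big\}.
\]
If $\omega\in D$ and $\omega^T\in E$, then $|\omega_t|\le c\eps t/2\le\eps w(t)/2$ for $t\ge T$. Thus
\begin{equation}\label{eq-incl}
D\cap\{\omega^T\in E\}\subset\{\|\omega\|_w<\eps\}.
\end{equation}
By Brownian scaling, the probabilities
\[
\P_0(|\omega_T|\le c\eps T/4)=\P_0(|\omega_\delta|\le c\delta/4),\qquad
\P_0(E)=\P_0\big(|\omega_s|\le c(\delta+s)/4\ \ \forall s\big)
\]
do not depend on $n$. Both are positive. For the second, use $\omega_s/s\to0$ to choose $L$ such that the event $\{|\omega^L_s|\le c(L+s)/4\ \forall s\}$ has positive probability, and intersect it with the independent event $\{\sup_{s\le L}|\omega_s|\le c\delta/4\}$. Let $a=a(\delta)>0$ be the smaller of the two probabilities.

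Given $\omega_T=sv$ with $|v|=1$, the path on $[0,T]$ is a Brownian bridge plus the function $t\mapsto svt/T$. By Anderson's inequality, the conditional probability of $\{\|\omega\|_{w,T}<\eps\}$ is non-increasing in $s$. The length and the direction of $\omega_T$ are independent, so $\P_0(D)\ge a\,\P_0(\|\omega\|_{w,T}<\eps)>0$. (This is the classical argument behind \v Sid\'ak's inequality \cite{Si}.) Together with \eqref{eq-incl} we obtain
\begin{equation}\label{eq-wiener}
\P_0(D)\ge a\,b(\eps),\qquad \P_0(\|\omega\|_{w,T}<\eps)\le a^{-2}\,b(\eps).
\end{equation}

\smallskip\noindent\textbf{Step 2: The upper bound.} By Theorem \ref{thm-moments}(i), $Z\in L^p(\bP)$ for all $p>1$ close enough to $1$. Fix such a $p$, with conjugate exponent $q$, and put $S=T+1$. Given $\B_T$, the point $\omega_S$ has a density bounded by $1$. Use \eqref{eq-markov} at time $S$ with $\Omega$ in place of $E$, and then H\"older's inequality. Almost surely, for all $A\in\B_T$,
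\[
\mu(A)\le\E_0\big[\one_A\,\e^{-p|\omega_S|}\,Z^p\circ\theta_{S,\omega_S}\big]^{1/p}\;\E_0\big[\e^{q|\omega_S|}W_S^q\big]^{1/q}\le\P_0(A)^{1/p}R_n,
\]
where
\[
R_n=\Big(\int_{\R^d}\e^{-p|y|}\,Z^p\circ\theta_{S,y}\,\dd y\Big)^{1/p}\;\E_0\big[\e^{q|\omega_S|}W_S^q\big]^{1/q}.
\]
We have $\bE[W_S^q]=\e^{q(q-1)\sigma^2S/2}$ and $\E_0[\e^{q|\omega_S|}]\le2^d\e^{dq^2S/2}$. So H\"older's inequality under $\bP$ gives $\bE[R_n]\le\e^{K_pS}$, with $K_p$ independent of $n$ and $\delta$. By Markov's inequality and the Borel--Cantelli lemma, $\limsup_nn^{-1}\log R_n\le K_p\delta$ a.s.

Now take $A=\{\|\omega-\eta\|_{w,T}<\eps\}$. By Anderson's inequality and \eqref{eq-wiener}, $\P_0(A)\le a^{-2}b(\eps)$ for every $\eta$. Therefore, a.s.,
\[
\limsup_{n\to\infty}\frac1n\sup_{\eta\in\Omega}\log\mu(\|\omega-\eta\|_w<\eps)\le-\frac{\kappa_1}{p}+K_p\delta.
\]
Let $\delta\downarrow0$ and then $p\downarrow1$, both along sequences.

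\smallskip\noindent\textbf{Step 3: The lower bound.} By \eqref{eq-incl}, \eqref{eq-markov} and \eqref{eq-wiener},
\[
\mu(\|\omega\|_w<\eps)\ge a\,b(\eps)\,Y_n,\qquad Y_n=\E_0\big[W_T\;\mu(E)\circ\theta_{T,\omega_T}\,\big|\,D\big].
\]
Jensen's inequality for $x\mapsto1/x$ and the independence of the shifted noise from $\F_T$ give
\[
\bE[Y_n^{-1}]\le\e^{\sigma^2T}\,\bE[\mu(E)^{-1}].
\]
Since $\P_0(E)\ge a$, the last expectation is bounded in $n$ by Theorem \ref{thm-moments}(ii). By Markov's inequality and the Borel--Cantelli lemma, $\liminf_nn^{-1}\log Y_n\ge-\sigma^2\delta$ a.s. Hence
\[
\liminf_{n\to\infty}\frac1n\log\mu(\|\omega\|_w<\eps)\ge-\kappa_2-\sigma^2\delta\qquad\text{a.s.},
\]
and we let $\delta\downarrow0$ along a sequence.
\end{proof}

\section{Moments: proof of Theorem \ref{thm-moments}}\label{sec-moments}

This section uses only Section \ref{sec-main} and the Markov property \eqref{eq-markov-finite}.

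\begin{proof}[Proof of (i)]
The martingale $(Z_t)$ is continuous, by the domination used in Section \ref{sec-conv}. Let $\tau=\inf\{t:Z_t=2\}$ and $\rho=\bP(\tau<\infty)$. Optional stopping gives
\[
1=2\rho+\bE[Z;\,\tau=\infty].
\]
In particular $\bP(\tau=\infty)\ge1/2$. Since $Z>0$ a.s., the last term is positive and $2\rho<1$. Choose $p>1$ with $2^p\rho<1$.

Fix $T\in\N$ and let $m=\bE[Z_T^p]\le\bE\E_0[W_T^p]<\infty$. For $t\le T$, formula \eqref{eq-markov-finite} shows that $Z_T/Z_t$ is the average of $Z_{T-t}\circ\theta_{t,\omega_t}$ under the $\F_t$-measurable probability $\mu_t/Z_t$. By Jensen's inequality,
\[
\bE[Z_T^p\mid\F_t]\le Z_t^p\,\bE[Z_{T-t}^p]\le m\,Z_t^p.
\]
Summing over the values of $\tau_k=2^{-k}\lceil2^k\tau\rceil$ gives $\bE[Z_T^p;\,\tau\le T]\le m\,\bE[Z_{\tau_k}^p;\,\tau\le T]$. As $k\to\infty$, the right side tends to $2^pm\,\bP(\tau\le T)$, by continuity and Doob's $L^p$ inequality. Since $Z_T\le2$ on $\{\tau>T\}$, we get $m\le2^p+2^p\rho\,m$. Thus $m\le2^p/(1-2^p\rho)$ for all $T$, and Fatou's lemma finishes the proof.
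\end{proof}

For the second part, let $\Phi$ be the standard normal distribution function and $\nu_k$ the standard Gaussian measure on $\R^k$. Ehrhard's inequality \cite{E} states that, for convex sets $K,L\subset\R^k$ of positive measure and $\lambda\in(0,1)$,
\[
\Phi^{-1}\big(\nu_k(\lambda K+(1-\lambda)L)\big)\ge\lambda\,\Phi^{-1}(\nu_k(K))+(1-\lambda)\,\Phi^{-1}(\nu_k(L)).
\]
Applied to sublevel sets, it shows that $t\mapsto\Phi^{-1}(\nu_k(f\le t))$ is concave for every convex $f:\R^k\to\R$.

\begin{proof}[Proof of (ii)]
Let $\P_0(A)\ge a$. Take an orthonormal basis $(e_i)$ of $L^2(\R_+\times\R^d)$ made of test functions. Put $g_i=\dot B(e_i)$ and $h_i(\omega)=\gamma\int e_i\phi_\omega$, which is bounded in $\omega$. Under $\Q$, given $\omega$, the $g_i$ are independent Gaussians with means $h_i(\omega)$ and variance one. So by \eqref{eq-disint},
\[
X_k:=\bE[\mu(A)\mid g_1,\dots,g_k]=\E_0\Big[\one_A\exp\sum_{i\le k}\big(h_ig_i-h_i^2/2\big)\Big].
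\]
By H\"older's inequality, $\log X_k$ is a convex function of $(g_1,\dots,g_k)$. Hence $\Psi(t)=\Phi^{-1}(\bP(\log X_k\le t))$ is concave.

We bound $\Psi$ at two points. Since $\bE[X_k]\ge a$, with $p$ from (i) we have
\[
a/2\le\bE[X_k;\,X_k>a/2]\le\|Z\|_{L^p(\bP)}\,\bP(X_k>a/2)^{1-1/p}.
\]
So $\bP(X_k>a/2)\ge2\beta$ for some $\beta\in(0,1/2)$ independent of $k$ and $A$. Also $\bP(X_k>1/\beta)\le\beta$ by Markov's inequality. With $t_0=\log(a/2)<t_1=\log(1/\beta)$, these bounds read
\[
\Psi(t_0)\le y_0:=\Phi^{-1}(1-2\beta)<y_1:=\Phi^{-1}(1-\beta)\le\Psi(t_1).
\]
By concavity, for all $t<t_0$,
\[
\bP(\log X_k\le t)\le\Phi\Big(y_1-(y_1-y_0)\frac{t_1-t}{t_1-t_0}\Big).
\]
This Gaussian tail does not depend on $k$ or $A$, so $\bE[X_k^{-q}]$ is bounded uniformly in both. Finally $X_k\to\mu(A)$ a.s.\ by L\'evy's theorem, and Fatou's lemma gives the claim.
\end{proof}

\end{document}
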